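\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\vS}{\vec S}
\newcommand{\pr}{{\restriction}}
\newcommand{\dcl}[1]{\lceil #1\rceil}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}

\title{A short proof of the tree set compactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The tree set compactness theorem of Diestel and Kneip finds, in an inverse limit of finite separation systems, a closed nested subsystem whose splitting stars lie in a prescribed family, provided that the finite systems essentially have such subsystems.

We give a short, self-contained proof of the full theorem. It also repairs a step in the original argument.
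\end{abstract}

\section{Introduction}

This note concerns the main result of a paper of Diestel and Kneip~\cite{DK}, in which the theory of abstract separation systems~\cite{ASS} is extended to inverse limits. All numbered references to~\cite{DK} are to its extended version. No result of that paper is assumed here.

Separation systems are an axiomatic setting for the tangles of Robertson and Seymour~\cite{GMX}. In the duality theorem of Diestel and Oum~\cite{DO}, the absence of a tangle is certified by a tree-like set of separations whose nodes, or `splitting stars', belong to a given family~$\F$. The tree set compactness theorem \cite[Theorem~6.6]{DK} carries such certificates from finite separation systems to their inverse limit. Since then, Kneip~\cite{K} has characterized the profinite tree sets, Elbracht, Kneip and Teegen~\cite{EKT} have found trees of tangles in profinite universes, and Albrechtsen~\cite{A} has proved tangle-tree duality for infinite graphs. For the compactness theorem itself we know of no proof other than the original one.

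That proof first shows that every projection of a finite certificate is again a certificate. This requires lifting arbitrary splitting stars along arbitrary epimorphisms. It then takes a limit of certificates and determines how the splitting stars of the limit project. Both steps have to track separations that become trivial, or cease to be trivial, under projection. Altogether the proof draws on Lemmas 5.2--5.5, 5.8, 5.10--5.12, 6.2--6.5 and~7.3 of~\cite{DK}.

We take any cluster point $\tau$ of the given certificates, and never ask whether its projections are certificates or what their splitting stars are. Instead, we compare each splitting star $\sigma$ of~$\tau$ directly with a splitting star of a nearby certificate, and a rough match is enough. If $\sigma$ is a singleton, any splitting star containing an approximation of its element will do. Otherwise the orientation belonging to~$\sigma$ pulls back to the certificate, and we compare only down-closures. Unlike triviality, equality of down-closures is preserved by projections.

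Section~\ref{sec:sep} collects the definitions and two elementary lemmas about separation systems. Section~\ref{sec:prof} provides two standard forms of compactness. In Section~\ref{sec:main} we state and prove the theorem, and then show by an example why its original proof needs a repair. The only result we quote without proof is that every inverse system of non-empty finite sets has a limit; see, e.g.,~\cite{RZ}.

\section{Separation systems}\label{sec:sep}

Our terminology is that of \cite{ASS,DK}, but we write oriented separations without arrows. A \emph{separation system} is a poset with an order-reversing involution $x\mapsto x^*$. A \emph{subsystem} is a subset closed under this involution. An element $x$ is \emph{degenerate} if $x=x^*$, and it \emph{points towards}~$m$ if $x\le m$ or $x\le m^*$. A system is \emph{nested} if, for any two of its elements $x$ and~$m$, at least one of $x,x^*$ points towards~$m$.

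Let $A$ be a subset of a separation system. We call $x$ \emph{trivial in}~$A$, with \emph{witness} $w\in A$, if $x<w$ and $x<w^*$. Write $A^-$ for the set of elements of $A$ that are not trivial in~$A$, write $\max A$ for the set of maximal elements of~$A$, and write $\dcl A$ for the down-closure of~$A$. Clearly $\max A\sub A^-$, so
\begin{equation}\label{down}
 \dcl{\max A}=\dcl{A^-}=\dcl A\quad\text{if $A$ is finite.}
\end{equation}
Let us call $A$ a \emph{weak star} if $x\le y^*$ for all distinct $x,y\in A$. A \emph{star} is a weak star without degenerate elements.

A pair $\{x,y\}$ is \emph{inconsistent} if $x^*\le y$ and $y\notin\{x,x^*\}$. An \emph{orientation} of a system $\tau$ is a subset containing exactly one element of each set $\{x,x^*\}\sub\tau$; it is \emph{consistent} if it contains no inconsistent pair. A star $\sigma$ is a \emph{splitting star} of a nested system $\tau$ if $\sigma=\max O$ for some consistent orientation $O$ of~$\tau$ with $O\sub\dcl\sigma$. If $\tau$ is finite, this last inclusion is automatic.

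Our first lemma is a special case of the Extension Lemma \cite[Lemma~4.1]{ASS}, with the orientation written out.

\begin{LEM}\label{lem:orient}
Let $m$ be a nondegenerate element of a nested system~$\tau$, and let $D(m)$ be the set of elements of $\tau$ that point towards~$m$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $m$ is maximal in a consistent orientation $O$ of~$\tau$, then $D(m)=O\cup\{m^*\}$ and $\max O$ is a star.
\item If neither $m$ nor $m^*$ is trivial in~$\tau$, then such an orientation exists.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Let $x\in O\sm\{m\}$. Consistency excludes $x^*\le m$, and the maximality of~$m$ excludes $x^*\le m^*$. So $x^*\notin D(m)$, and $x\in D(m)$ as $\tau$ is nested. This proves the formula and shows that $x$ is nondegenerate. If $x$ too is maximal in~$O$, then $x\in D(m)$ means that $x\le m^*$. As $m$ can be replaced with any element of $\max O$, this set is a star.

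(ii) The set $O:=D(m)\sm\{m^*\}$ contains $x$ or $x^*$ for every $x\in\tau$. Suppose that $x,y\in O$ satisfy $x^*\le y$. Then $u\le x^*\le y\le v$ for some $u,v\in\{m,m^*\}$. If $u=v$, then $m^*\in\{x,y\}$, which is impossible. So $v=u^*$, and $u\le x,x^*,y,y^*$. Since $u$ is not trivial, this forces $x=y=m$. Hence $O$ is a consistent orientation. Finally, $m<x\in O$ would imply $x<m^*$ and thus make $m$ trivial.
\end{proof}

The second lemma describes the operation $A\mapsto A^-$. For parts (i) and~(iii) compare \cite[Lemma~2.1]{ASS} and \cite[Lemma~5.11]{DK}, respectively.

\begin{LEM}\label{lem:minus}
Let $A$ be a finite subset of a separation system.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item Every $x\in A\sm A^-$ has a witness $w\in A$ such that $w,w^*\notin A\sm A^-$.
\item If $A^-$ is a weak star, then so is~$A$.
\item Let $A$ be a weak star. If $x,x^*\in A$ for some~$x$, then $A^-=\{x,x^*\}$. If there is no such~$x$, then $A^-=\max A$.
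\end{enumerate}
\end{LEM}

\begin{proof}
(i) Choose $x'\ge x$ maximal in $A\sm A^-$, and take any witness for~$x'$.

(ii) It suffices to show that $y\le x^*$ whenever $x\in A\sm A^-$ and $y\in A$. By~(i), $x$~has a witness $w\in A^-$. All elements of $A^-$ point towards~$w$, and hence so does~$y$, by~\eqref{down}. But both $w$ and $w^*$ lie below~$x^*$.

(iii) If $x,x^*\in A$, then every other element of $A$ lies strictly below both. It is therefore trivial in~$A$, and is not a witness for $x$ or~$x^*$. If there is no such~$x$, then $y<w$ implies $y<w^*$ for all $y,w\in A$.
\end{proof}

\section{Profinite separation systems}\label{sec:prof}

From now on, $P$ is a directed poset and $(\,\vS_p\mid p\in P\,)$ is an inverse system of finite separation systems. Its bonding maps preserve $\le$ and commute with~${}^*$; they need not be surjective. The inverse limit $\vS$, with $\le$ and ${}^*$ defined coordinatewise, is a \emph{profinite} separation system. We write $x\pr p$ for the image in $\vS_p$ of an element $x$ of~$\vS$, or of $\vS_q$ with $q\ge p$, and use the same notation for sets and for families of sets. A set $A\sub\vS$ is \emph{closed} if it contains every $x\in\vS$ such that $x\pr p\in A\pr p$ for all~$p$.

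`For large~$p$' means `for all $p\ge p_0$, for some $p_0\in P$'. If $x\not\le y$ or $x\ne y$ in~$\vS$, then the same holds for $x\pr p$ and $y\pr p$ for large~$p$. It follows that a closed set whose projections are all nested subsystems is itself a nested subsystem. Note also that weak stars project to weak stars, and that sets with equal down-closures have projections with equal down-closures.

\begin{LEM}\label{lem:solve}
Let $A\sub\vS$ be closed. Consider a set of inequalities~$\le$ between finitely many unknowns, their inverses, and constants from~$\vS$. If it has no solution in~$A$, then for large~$p$, with its constants projected to~$p$, it has no solution in~$A\pr p$. In particular, if $c\in\vS$ and $c\pr p\in\dcl{A\pr p}$ for all~$p$, then $c\in\dcl A$.
\end{LEM}

\begin{proof}
The sets of solutions in the $A\pr p$ form an inverse system of finite sets, and any limit of it is a solution in~$A$. So one of these sets is empty, and hence so are all those with a larger index. For the last assertion use the inequality $c\le x$.
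\end{proof}

Let $Q\sub P$ be cofinal, and let $A_q\sub\vS_q$ for every $q\in Q$. A \emph{cluster point} of these sets is a closed set $A\sub\vS$ such that for every $p\in P$ there is a $q\ge p$ in~$Q$ with $A\pr p=A_q\pr p$. The next lemma is a version of the classical compactness of the space of closed subsets of a compact space~\cite{M}; see also \cite[Lemma~6.1]{DK}.

\begin{LEM}\label{lem:cluster}
Every such family $(\,A_q\mid q\in Q\,)$ has a cluster point.
\end{LEM}

\begin{proof}
The non-empty finite sets $\{\,A_q\pr p\mid p\le q\in Q\,\}$, one for each $p\in P$, form an inverse system under projection. Let $(\,B_p\mid p\in P\,)$ be a limit of it, and let $A$ be the closed set of all $x\in\vS$ with $x\pr p\in B_p$ for all~$p$. Given $y\in B_p$, its preimages in the sets $B_q$ with $q\ge p$ again form an inverse system of non-empty finite sets. A limit of this system determines an $x\in A$ with $x\pr p=y$. Thus $A\pr p=B_p$ for all~$p$.
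\end{proof}

\section{The tree set compactness theorem}\label{sec:main}

We begin with the definitions from~\cite{DK} that occur in the theorem. Let $I_p$ be the set of all $x\in\vS_p$ such that $x=a\pr p=b\pr p$ for some inconsistent pair $\{a,b\}\sub\vS$. Note that $I_q\pr p\sub I_p$ for $q\ge p$. An element $m\in\vS$ is \emph{finitely inconsistent} if $m\pr p\in I_p$ for all~$p$. It is \emph{finitely trivial} if $m\pr p$ is trivial in $\vS\pr p$ for cofinally many~$p$.

A family $\F\sub 2^{\vS}$ is \emph{essentially closed} if it contains
\begin{enumerate}[({E}1)]\itemsep=0pt
\item every $\sigma\sub\vS$ such that for each $p\in P$ there is an $A\in\F\pr p$ for which either $A^-=(\sigma\pr p)^-$, or $\sigma$ is a singleton $\{m\}$ and $A^-=\{m\pr p,\,m^*\pr p\}$;
\item every $\{m\}$ such that $m$ is finitely inconsistent;
\item every $\{m\}$ such that $m^*$ is finitely trivial.
\end{enumerate}
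In~\cite{DK} the members of $\F$ are taken to be stars, but we shall not need this.

Let $\cL_p$ be the set of stars $A\sub\vS_p$ with $A^-=\{x\}$ for some $x\in I_p$, and put
\[\F_p:=(\F\pr p)\cup\cL_p.\]
A nested subsystem of $\vS_p$ is \emph{essentially over}~$\F_p$ if for each of its splitting stars $\sigma$ there is an $A\in\F_p$ for which either $A^-=\sigma$, or $\sigma$ is a singleton $\{y\}$ and $A^-=\{y,y^*\}$. A nested subsystem of $\vS$ is \emph{over}~$\F$ if each of its splitting stars belongs to~$\F$.

\begin{THM}[Diestel and Kneip {\cite[Theorem~6.6]{DK}}]\label{thm:main}
Suppose that $\vS$ has no degenerate element, that $\F\sub2^{\vS}$ is essentially closed, and that for each $p\in P$ some nested subsystem $\tau_p\sub\vS_p$ is essentially over~$\F_p$. Then some closed nested subsystem $\tau\sub\vS$ is over~$\F$.
\end{THM}

Three ingredients of Case~2 below come from~\cite{DK}. That the orientation $O$ is closed is Lemma~7.3 there; here it is immediate from Lemma~\ref{lem:orient}. The use of compactness to make $O\pr p$ consistent, and the pulling back of orientations, occur in the proofs of Lemmas 5.10 and~5.12 there.

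\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ be any cluster point of the~$\tau_p$ (Lemma~\ref{lem:cluster}). Thus $\tau$ is closed, and for every $p$ there is a $q\ge p$ with
\begin{equation}\label{near}
 \tau_q\pr p=\tau\pr p .
\end{equation}
So all projections of $\tau$ are nested subsystems, and hence so is~$\tau$. Let $\sigma=\max O$ be a splitting star of~$\tau$, where $O\sub\dcl\sigma$ is a consistent orientation of~$\tau$. We show that $\sigma\in\F$.

\medskip\noindent
\textbf{Case 1:} $\sigma$ is a singleton~$\{m\}$.
\smallskip

Write $m_p:=m\pr p$. As $m$ is the greatest element of~$O$, we have for all~$p$
\begin{equation}\label{top}
 z\le m_p\ \text{ or }\ z^*\le m_p\qquad\text{for every }z\in\tau\pr p.
\end{equation}
In particular, $m_p$ is not trivial in~$\tau\pr p$. For large~$p$ it is nondegenerate, and by (E2) and~(E3) we may assume, again for large~$p$, that $m_p\notin I_p$ and that $m_p^*$ is not trivial in~$\tau\pr p$. To verify the condition in~(E1) at a given index $r\in P$, choose such a $p\ge r$, and then $q\ge p$ as in~\eqref{near}.

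Pick $y\in\tau_q$ with $y\pr p=m_p$. We may assume that neither $y$ nor $y^*$ is trivial in~$\tau_q$. Indeed, if one of them is, then by Lemma~\ref{lem:minus}(i) it has a witness $w\in\tau_q$ such that neither $w$ nor $w^*$ is trivial in~$\tau_q$. Since $w\pr p$ is not a witness for $m_p$ or~$m_p^*$, one of the two strict inequalities involved projects to an equality. So $w$ or $w^*$ projects to~$m_p$ and can replace~$y$.

By Lemma~\ref{lem:orient}, $y$ lies in a splitting star of~$\tau_q$. As $\tau_q$ is essentially over~$\F_q$, there is an $A\in\F_q$ such that $A^-$ is a star and $y\in A^-\sub\tau_q$. Since $y\notin I_q$, we have $A\notin\cL_q$. Hence $B:=A\pr r$ lies in~$\F\pr r$. It contains~$m_r$, it is a weak star by Lemma~\ref{lem:minus}(ii), and $\max B\sub A^-\pr r\sub\tau\pr r$ by \eqref{down} and~\eqref{near}.

If $m_r^*\in B$, then $B^-=\{m_r,m_r^*\}$ by Lemma~\ref{lem:minus}(iii). If not, then every $z\in B\sm\{m_r\}$ satisfies $z<m_r^*$, that is, $z^*>m_r$. By~\eqref{top}, no such $z$ can be maximal in~$B$. So all these $z$ also satisfy $z<m_r$, and $B^-=\{m_r\}=(\sigma\pr r)^-$. Either way $B$ is as required in~(E1), and so $\sigma\in\F$.

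\medskip\noindent
\textbf{Case 2:} $\sigma$ is not a singleton.
\smallskip

Either $\sigma=O=\emptyset$, or $\sigma$ has distinct elements $m,n$, in which case $O=D(m)\cap D(n)$ by Lemma~\ref{lem:orient}(i). So $O$ is closed in~$\vS$ and down-closed in~$\tau$. As $O$ never contains both $x$ and~$x^*$, it follows that
\begin{equation}\label{strong}
 x^*\not\le y\qquad\text{for all }x,y\in O\text{, distinct or not.}
\end{equation}
Moreover, $O$ contains no upper bound of~$\sigma$. By Lemma~\ref{lem:solve}, for large $p$ the set $O\pr p$ also satisfies~\eqref{strong} and has no greatest element.

Given such a~$p$, choose $q$ as in~\eqref{near} and let
\[O':=\{\,x\in\tau_q\mid x\pr p\in O\pr p\,\}.\]
By~\eqref{near}, $O'$ contains $x$ or $x^*$ for every $x\in\tau_q$, and $O'\pr p=O\pr p$. Hence $O'$, too, satisfies~\eqref{strong} and has no greatest element. It is therefore a consistent orientation of~$\tau_q$ without degenerate elements, and $\max O'$ is a splitting star of~$\tau_q$ (Lemma~\ref{lem:orient}(i)) but not a singleton. As $\tau_q$ is essentially over~$\F_q$, this gives $\max O'=A^-$ for some $A\in\F\pr q$. By Lemma~\ref{lem:minus}(ii) and~\eqref{down}, the set $B_p:=A\pr p$ is
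\begin{equation}\label{match}
 \text{a weak star in $\F\pr p$ with the same down-closure as $O\pr p$.}
\end{equation}

Let $\rho$ be a cluster point of these sets~$B_p$. Property~\eqref{match} is preserved by projections, so $\rho\pr p$ has it for \emph{every} $p\in P$. Since $\rho$ and $O$ are closed, Lemma~\ref{lem:solve} yields $\dcl\rho=\dcl O=\dcl\sigma$. In particular, $\max\rho=\max O=\sigma$.

We now verify the condition in~(E1) at an arbitrary $p\in P$. The weak stars $\sigma\pr p\sub\rho\pr p$ have the same down-closure, and hence the same maximal elements. By Lemma~\ref{lem:minus}(iii) we have $(\rho\pr p)^-=(\sigma\pr p)^-$, so that $\rho\pr p$ is as required, unless
\[x,x^*\in\rho\pr p\quad\text{and}\quad x\notin\sigma\pr p\qquad\text{for some }x.\]
Suppose there is such an~$x$. All other elements of $\rho\pr p$ lie strictly below both $x$ and~$x^*$. So $x^*$ is the only maximal element of~$\sigma\pr p$, and $(\sigma\pr p)^-=\{x^*\}$.

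Pick $c\in\rho\sm\sigma$ with $c\pr p=x$. Then $c<m$ for some $m\in\sigma$, and $c\ne m^*$ by~\eqref{strong}. For large~$r$ we thus have $c\pr r<m\pr r$ and, as $\rho\pr r$ is a weak star, also $c\pr r<m^*\pr r$. So $c$ is finitely trivial, and $\{c^*\}\in\F$ by~(E3). Now $\{x^*\}\in\F\pr p$ is as required in~(E1). Hence $\sigma\in\F$.
\end{proof}

Let us finally explain why the last two paragraphs of the proof are there. In~\cite{DK}, the condition in~(E1) is checked at cofinally many indices and then passed down to all others by Lemma~6.2. That lemma asserts, for stars $\sigma,\rho$ and $p<q$, that $(\sigma\pr q)^-=(\rho\pr q)^-$ implies $(\sigma\pr p)^-=(\rho\pr p)^-$. This can fail, as can Lemma~6.3 of~\cite{DK}, from which it is deduced:

\begin{EX}
Let $P$ consist of the sets $p=\{1\}$ and $q=\{1,2\}$. Let $\vS_p$ and $\vS_q$ be their power sets, ordered by inclusion, with complementation as the involution and intersection with $p$ as the bonding map. Identify $\vS$ with~$\vS_q$. For $m=\{1\}$ and $c=\emptyset$, consider the stars $\sigma=\{m\}$ and $\rho=\{m,c\}$. As $c$ is trivial with witness~$m$, we have $(\rho\pr q)^-=\{m\}=(\sigma\pr q)^-$. But $c\pr p$ is the inverse of~$m\pr p$. So $(\rho\pr p)^-$ has two elements, while $(\sigma\pr p)^-$ has only one.\qed
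\end{EX}

As our proof shows, condition (E3) supplies a substitute for $\rho$ whenever this happens in Case~2. The theorem therefore holds exactly as Diestel and Kneip stated it.

\end{document}
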